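# The List Edge Colouring Conjecture holds when the maximum degree slightly exceeds the maximum average degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are absolute constants $C,\theta>0$ such that every graph with $\Delta\ge \operatorname{mad}+C\operatorname{mad}^{1-\theta}$ is $\Delta$-edge-choosable and $(\Delta+1)$-total-choosable. The previous threshold, due to Borodin, Kostochka and Woodall (1997), was quadratic in the maximum average degree. Ours is asymptotically optimal. The proof uses an absorber that resembles Bonamy's recolouring digraph.

## 1. Introduction

Graphs are finite and simple. We write $\chi'_\ell$ for the list chromatic index, $\chi''_\ell$ for the list total chromatic number, and $\operatorname{mad}(G)$ for the largest average degree of a subgraph of $G$.

The List Edge Colouring Conjecture asserts that $\chi'_\ell=\chi'$. Galvin [8] proved it for bipartite graphs, and Kahn [10] proved that $\chi'_\ell\le(1+o(1))\Delta$. Its analogue for total colouring was recently disproved by Noel [12]. We ask how sparse a graph must be for the trivial lower bounds $\chi'_\ell\ge\Delta$ and $\chi''_\ell\ge\Delta+1$ to be exact.

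**Previous results.** The best results known to us are the following.

- Borodin, Kostochka and Woodall [2] proved both equalities when $\Delta$ is at least about $\frac12\operatorname{mad}^2$; see also Woodall [15].
- Bruhn, Lang and Stein [3] proved $\chi'_\ell=\Delta$ for graphs of treewidth $k$ with $\Delta\ge (k+3)^2/2$. They noted that the conjecture predicts a linear threshold.
- Without lists, $\chi''=\Delta+1$ is known for $k$-degenerate graphs with $\Delta\ge4k+3$ [9], and for treewidth $k\geq 3$ with $\Delta\ge3k-3$ [3].
- Without lists, $\chi'=\Delta$ holds for $k$-degenerate graphs with $\Delta\ge2k$ (Vizing [14]). Cao and Chen [4] showed that edge-chromatic critical graphs have average degree at least $\frac34\Delta-8$, and at least $(1-o(1))\Delta$ if their minimum degree tends to infinity.

**New result.**

**Theorem 1.** *There are absolute constants $C,\theta>0$ such that every graph $G$ with at least one edge and*
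$$\Delta(G)\ge \operatorname{mad}(G)+C\operatorname{mad}(G)^{1-\theta}$$
*satisfies $\chi'_\ell(G)=\chi'(G)=\Delta(G)$ and $\chi''_\ell(G)=\chi''(G)=\Delta(G)+1$.*

The leading constant $1$ is best possible. Complete graphs have $\Delta=\operatorname{mad}$; those of odd order have $\chi'>\Delta$, and those of even order have $\chi''>\Delta+1$.

Graphs of degeneracy or treewidth at most $k$ have $\operatorname{mad}<2k$, and graphs of Euler genus $g\ge1$ have $\operatorname{mad}=O(\sqrt g)$. So both conclusions hold

- for degeneracy or treewidth $k$, once $\Delta\ge(2+o(1))k$;
- for Euler genus $g$, once $\Delta\ge C'\sqrt g$, with $C'$ absolute.

The first statement is an asymptotic list version of Vizing's theorem on degenerate graphs. For large $k$ it also improves the total colouring bounds of [3, 9]. Our constants are large, so we obtain nothing new for planar graphs.

**The method.** In her work on planar graphs, Bonamy [1] considers coloured edges at one vertex and draws an arc $e\to f$ when $f$ could take over the colour of $e$. Shifting colours along directed paths and cycles rearranges the colours at that vertex and disturbs nothing else. Her arcs come from neighbours of low degree, which have colours to spare.

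We build an absorber in advance at every vertex that needs one. It can be viewed as a similar digraph, connected well enough that any small subset of a prescribed set of colours can be freed by shifting. There may be no vertex of low degree nearby, so each arc is supported by alternating paths which carry the disturbance away. The bound on $\operatorname{mad}$ makes the density of these paths decay geometrically with their length. Their far ends can therefore be absorbed by the digraphs of other vertices.

The surrounding scheme (reserve, build an absorber, regularise, apply the nibble) follows Delcourt and Postle [6]. The shape of the digraph comes from Montgomery's template [11].

We prove the following statement.

**Theorem 2.** *There is $\eta>0$ such that the following holds for all large integers $D$ and for $t\in\{0,1\}$. Let $G$ have maximum degree at most $D-t$ and an orientation with all in-degrees at most $(1-D^{-\eta})D/2$. Then $\chi'_\ell(G)\le D$ if $t=0$, and $\chi''_\ell(G)\le D$ if $t=1$.*

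*Proof of Theorem 1.* Take $\theta=\eta/2$ and $C$ large. Then $\Delta\ge C$ is large, and $\operatorname{mad}\le\Delta-\Delta^{1-\theta}$ (consider separately $\Delta\ge2\operatorname{mad}$ and $\Delta<2\operatorname{mad}$). By Hakimi's orientation theorem, $G$ has an orientation with in-degrees at most $\lceil\operatorname{mad}/2\rceil$. Apply Theorem 2 with $D=\Delta+t$. ∎

## 2. Tools

Throughout, $D$ is sufficiently large and implied constants are absolute.

**Lemma 3** (Montgomery [11, Lemma 2.8]). *For every large $m$ there is a bipartite graph of maximum degree at most $40$ with parts $J$ and $Y\sqcup Z$, where $|J|=3m$ and $|Y|=|Z|=2m$, with the following property. For every $Z'\subseteq Z$ of size $m$, there is a perfect matching between $J$ and $Y\cup Z'$.*

We use the "nibble with reserves" theorem of Delcourt and Postle [5], as stated in [6, Section 2].

> For $r\ge2$ and $\beta\in(0,1)$ there is $\alpha\in(0,1)$ such that the following holds for all large $M$. Let $G_1,G_2$ be edge-disjoint $r$-uniform multi-hypergraphs whose union has codegrees at most $M^{1-\beta}$. Let $\mathcal A=V(G_1)\cap V(G_2)$, and suppose each edge of $G_2$ has exactly one vertex in $\mathcal A$. Suppose all degrees in $G_1$, and all degrees in $G_2$ outside $\mathcal A$, are at most $M$. Suppose every vertex of $\mathcal A$ has degree at least $(1-M^{-\beta})M$ in $G_1$ and at least $M^{1-\alpha}$ in $G_2$. Then $G_1\cup G_2$ has a matching covering $\mathcal A$.

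Fix the $\alpha$ given by $r=5$ and $\beta=1/200$. In a hypergraph with nonnegative edge weights, degrees and codegrees mean sums of weights.

**Lemma 4.** *Let $H_1,H_2$ be weighted hypergraphs with edges of size at most $5$, and let $\mathcal A=V(H_1)\cap V(H_2)$. Suppose that:*

- *each edge of $H_2$ has exactly one vertex in $\mathcal A$;*
- *all degrees in $H_1$ and in $H_2$ are at most $1$, and all codegrees in $H_1\cup H_2$ are at most $D^{-1/20}$;*
- *each vertex of $\mathcal A$ lies in at most $D^5$ edges, has degree $1$ in $H_1$, and has degree at least $D^{-\alpha}$ in $H_2$.*

*Then $H_1\cup H_2$ has a matching covering $\mathcal A$.*

*Proof.* Put $M=D^{10}$. Replace each edge of weight $w$ by $\lfloor Mw\rfloor$ copies, each padded to size $5$ with new vertices. Rounding costs each vertex of $\mathcal A$ at most $D^5$ in degree, so the quoted theorem applies. ∎

The next lemma is a variant of the standard local lemma argument for independent transversals.

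**Lemma 5.** *Let $Z_1,\dots,Z_n$ be independent random subsets of a finite set, each of size at most $K\le D$. Suppose $\sum_k\Pr(r\in Z_k)\le p$ for every element $r$, where $pK\le1/10$. Let a family of subsets, called tests, be given, with each element in at most $D^{10}$ tests. Then with positive probability the $Z_k$ are pairwise disjoint and each test $\Gamma$ meets at most $20p|\Gamma|+2\log^2D$ of them.*

*Proof.* Let $h=h(\Gamma)=\lceil20p|\Gamma|+\log^2D\rceil$. The bad events are that two specified sets intersect, and that $h+1$ specified sets all meet a specified test $\Gamma$. If a bad event $B$ involves $k_B$ sets, put $x_B=2^{k_B}\Pr(B)$. The sum of $x_B$ over the events involving a fixed $Z_k$ is at most
$$4pK+\sum_\Gamma\Pr(Z_k\cap\Gamma\ne\emptyset)\,2^{h+1}\frac{(p|\Gamma|)^h}{h!}\le\frac25+2KD^{10}e^{-\log^2D}\le\frac12 .$$
Hence the product of $1-x_{B'}$ over the events $B'$ sharing a set with $B$ is at least $2^{-k_B}$. The general Lovász Local Lemma [7] applies. ∎

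We also use *dependent rounding* [13]. Given numbers $q_i\in[0,1]$ with integer sum $j$, there is a random set $X$ of exactly $j$ indices with $\Pr(i\in X)=q_i$, and with $\Pr(S\subseteq X)\le\prod_{i\in S}q_i$ for all $S$. Consequently, nonnegative linear functions of its indicators obey the upper-tail Chernoff bound.

Three times we make independent random choices and impose $D^{O(1)}$ conditions per vertex. Each condition depends only on choices within distance two of that vertex, and fails with probability at most $\exp(-D^{1/20})$. The symmetric local lemma then gives an outcome satisfying all of them. We call this *the local argument*. Unless stated otherwise, the failure bound is Hoeffding's inequality.

## 3. Tokens

We begin the proof of Theorem 2. Set
$$\eta=10^{-6}\alpha,\quad \varepsilon=D^{-\eta},\quad\delta=\varepsilon^2,\quad\zeta=\varepsilon^{100},\quad\gamma=\varepsilon^{1000},\quad\ell=\lceil\varepsilon^{-2}\rceil,\quad d=(1-\varepsilon)D/2 .$$
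Note that $\gamma\ge D^{-1/1000}$, and that $(1-\varepsilon)^\ell$ is smaller than any fixed power of $1/D$.

Attach pendant out-edges until every original vertex has degree $D-t$. All in-degrees are still at most $d$. Each original vertex $v$ has out-degree
$$d^+(v)\ge(1+\varepsilon)D/2-1 .$$
We write $d^+$ when $v$ is clear. Give the new elements arbitrary lists, and assume all lists $L(\cdot)$ have size exactly $D$. An *entry* is a pair $(e,c)$ with $e$ an edge and $c\in L(e)$.

### 3.1 Candidates

A colour is *common* at an original vertex $v$ if it lies in the lists of at least $(1-\delta^2)d^+$ out-edges of $v$. Call $v$ *hard* if it has at least $(1-\delta^2)D$ common colours. All other vertices, including the new leaves, are *easy*.

Let $v$ be hard. Let $T(v)$ be its set of common colours, truncated to size $D$ if it is larger. Put $j=D-|T(v)|\le\delta^2D$. For $c\in T(v)$, let $\Omega_c=\Omega_c(v)$ be the set of entries of colour $c$ on out-edges of $v$. Then $|\Omega_c|\ge D/2$.

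If $j\ge1$, then for each out-edge $f$ of $v$ we *designate* $j$ entries $(f,c)$ with $c\notin T(v)$. The *mass* of a colour is its number of designated entries at $v$, divided by $d^+$. The masses sum to $j$, and each is less than $1-\delta^2$. A colour of positive mass is *heavy* if its mass is at least $D^{-1/10}$, and *light* otherwise. Let $\Lambda$ be the total mass of the light colours. The *items* at $v$ are:

- each heavy colour $c$, with $\Omega_c$ its set of designated entries;
- if $\Lambda\ge\delta^2j/2$, also $j$ new symbols called *dummies*. Each dummy $i$ has mass $\Lambda/j$, and $\Omega_i$ is the set of all designated entries of light colours.

If $j=0$ there are no items. A *candidate* at $v$ is an item or a colour of $T(v)$. A dummy has $|\Omega_i|=\Lambda d^+\ge\delta^2jD/4$. Therefore:

**(Ω1)** For every candidate $i$, we have $|\Omega_i|\ge D^{9/10}/2$, and each edge occurs in at most $2D^{-9/10}|\Omega_i|$ entries of $\Omega_i$.

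**(Ω2)** For every dummy $i$, each colour occurs in at most $D^{-1/11}|\Omega_i|/j$ entries of $\Omega_i$.

### 3.2 Colouring the vertices

If $t=0$, let $\varphi(v)$ be a colour that lies in no list. If $t=1$, we choose a proper $L$-colouring $\varphi$ of the vertices. In both cases we require:

**(V)** For each hard $v$ and candidate $i$, at most $\delta|\Omega_i|$ entries $(vx,c)\in\Omega_i$ have $c=\varphi(x)$.

This is trivial for $t=0$. For $t=1$, partition the vertices randomly into $q=\lceil\delta^{-2}\rceil$ classes. By (Ω1) and the local argument, we may assume that each class contains at most $D/q+D^{2/3}$ neighbours of any vertex, and contains the head $x$ of at most $2|\Omega_i|/q$ entries $(vx,c)$ of any $\Omega_i$.

Call the last $\lfloor\delta q/4\rfloor$ classes *late*. Every vertex has at most $(1-\delta/5)D$ neighbours in the other classes, which we colour one at a time.

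Each vertex $x$ of the current class picks a uniformly random colour $c$ from the at least $\delta D/5$ colours still allowed for it. Let $Z_x$ consist of $(x,c)$ and the pairs $(e,c)$ for the edges $e$ at $x$ inside the class. Apply Lemma 5 with $K=3D/q$, $p=10/(\delta D)$, and the tests $\{(x,c):(vx,c)\in\Omega_i\}$. Disjointness makes the colouring proper. Over all these classes, the number of entries counted in (V) is at most
$$q\left(\frac{200|\Omega_i|}{\delta D}+2\log^2D\right)\le\delta|\Omega_i|/2 .$$
Colour the late classes greedily, which is possible as degrees are less than $D$. They contribute at most $\delta|\Omega_i|/2$ further entries. This proves (V).

### 3.3 Choosing the tokens

At each hard $v$, independently, choose a set $X(v)$ of exactly $j$ items by dependent rounding, with probabilities proportional to mass. The items have total mass at least $(1-\delta^2/2)j$, and exactly $j$ if there are dummies. So each heavy colour is chosen with probability at most $1-\delta^2/2$, and each dummy with probability $\Lambda/j\le1$.

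The $D$ elements of $U(v)=T(v)\cup X(v)$ are the *tokens* of $v$. For easy $v$, put $T(v)=X(v)=U(v)=\emptyset$.

For a designated entry $(f,c)$ on an out-edge of $v$, define
$$\lambda(f,c)=\sum_{i\in X(v):\ (f,c)\in\Omega_i}\frac1{|\Omega_i|},\qquad u(f,c)=(1+\varepsilon/2)\lambda(f,c).$$
For every other entry put $\lambda(f,c)=0$ and $u(f,c)=2/D$. Since $\mathbb E\lambda(f,c)\le1/((1-\delta^2/2)d^+)$, every entry satisfies $\mathbb Eu(f,c)\le2/D$. Also $u\le3D^{-9/10}$ always.

For hard $v$ and distinct $a,b\in T(v)$, let $N(v,a,b)$ be the set of out-neighbours $x$ with $a,b\in L(vx)\setminus\{\varphi(x)\}$. By (V),
$$|N(v,a,b)|\ge(1-2\delta^2-2\delta)d^+\ge D/2 .$$
With respect to $\{a,b\}$, call $x$ *passing* if $\{a,b\}\subseteq T(x)$, and *terminal* if $\{a,b\}\not\subseteq U(x)$. A non-passing vertex is terminal with probability at least $\delta^2/2$.

By the local argument, we fix the sets $X(v)$ so that the following hold.

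**(X1)** For each edge $f$, $\sum_c\lambda(f,c)\le3\delta^2$.

**(X2)** For each vertex $x$ and colour $c$, the sum of $u(e,c)$ over the entries $(e,c)$ on in-edges of $x$ is at most $1-\varepsilon/2$.

**(X3)** If $N(v,a,b)$ has $k$ non-passing vertices, then it has at least $\delta^2k/2-D^{2/3}$ terminal vertices.

**(X4)** For each hard $v$ and candidate $i$, at least $\delta^2|\Omega_i|/4$ entries $(vx,c)\in\Omega_i$ have $c\notin X(x)\cup\{\varphi(x)\}$.

In (X1), the mean is at most $2\delta^2$ and each item contributes at most $2D^{-9/10}$, so the Chernoff bound for dependent rounding applies. The other three are sums of independent contributions, one per neighbour. The mean in (X2) is at most $1-\varepsilon$. The mean in (X4) is at least $(1-\delta)\delta^2|\Omega_i|/2$, and (Ω1) bounds the contributions.

## 4. Reserves and the recolouring digraphs

For each vertex $v$, put each colour $c\notin X(v)\cup\{\varphi(v)\}$ into at most one of the sets $Q_1(v),\dots,Q_4(v)$, with probabilities $\gamma,\gamma,\gamma,20\gamma$. Let $Q(v)$ be their union. Put each edge into a set $W$ with probability $\gamma^3$. All these choices are independent.

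Call $c\in T(v)$ *generic* if $c\in X(x)$ for at most $d^+/100$ out-neighbours $x$ of $v$. Since $|X(x)|\le\delta^2D$, at most $100\delta^2D$ colours of $T(v)$ are not generic.

By the local argument, we may assume the following.

**(Q1)** For each edge $e$ with ends $v,x$, we have $|L(e)\cap Q(v)|\le24\gamma D$, and $|L(e)\cap Q_k(v)\cap Q_k(x)|\ge\gamma^2D/2$ for $k=1,2$. Also $\deg_W(v)\le2\gamma^3D$.

**(Q2)** If $c$ is in the list of an edge at $v$, then at most $24\gamma D$ neighbours $x$ of $v$ have $c\in Q(x)$.

Moreover, for each hard $v$:

**(Q3)** $0.9\gamma D\le|Q_k(v)\cap T(v)|\le1.1\gamma D$ for $k=1,2,3$, and $Q_4(v)$ contains at least $10\gamma D$ generic colours.

**(Q4)** If $N(v,a,b)$ has at least $\gamma D$ passing vertices, then at least $\gamma^4D$ of these vertices $x$ satisfy $a,b\in Q_3(x)$ and $vx\notin W$.

**(Q5)** For $i\in U(v)$, at most $\delta|\Omega_i|$ entries $(vx,c)\in\Omega_i$ satisfy $vx\in W$, or $c\in Q(x)$, or (when $i$ is a dummy) $c\in Q(v)$.

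**(Q6)** For $i\in U(v)$, at least $\gamma^6|\Omega_i|$ entries $(vx,c)\in\Omega_i$ satisfy $vx\in W$, and $c\in Q_1(x)$, and (when $i$ is a dummy) $c\in Q_1(v)$.

Conditions (Q1)–(Q4) concern sums of independent indicators. The mean in (Q5) is $O(\gamma)|\Omega_i|$. By (X4), the mean in (Q6) is at least $\delta^2\gamma^5|\Omega_i|/5$. For concentration in these two cases, first expose the choices at $v$, using (Ω2) if $i$ is a dummy. Then expose the rest, using (Ω1).

By (Q1), we can greedily and properly give each edge $vx\in W$ a *default colour* from $L(vx)\cap Q_2(v)\cap Q_2(x)$.

Now fix a hard $v$, and put
$$A(v)=T(v)\cap\big(Q_1(v)\cup Q_2(v)\cup Q_3(v)\big),\qquad s=\lfloor2\gamma D/3\rfloor,\qquad m=|A(v)|-s .$$
By (Q3), $m\ge s$. Take the graph of Lemma 3, and delete all but $m+s$ vertices of $Z$. Label these $z_a$ for $a\in A(v)$. Identify $Y$ and the $z_a$ with a set $B(v)$ of $3m+s\le10\gamma D$ generic colours from $Q_4(v)$.

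The *requests* of $v$ form the following indexed family of subsets of $A(v)\cup B(v)$:

- a *chain request* $\{a,z_a\}$ for each $a\in A(v)$;
- a *fork request* for each vertex of $J$, namely its neighbourhood.

There are $|A(v)\cup B(v)|-s=O(\gamma D)$ requests, and each colour lies in at most $41$ of them.

**Lemma 6.** *For every $F\subseteq A(v)$ with $|F|\le s$, the requests of $v$ have distinct representatives avoiding $F$.*

*Proof.* Enlarge $F$ to size $s$. Represent $\{a,z_a\}$ by $z_a$ if $a\in F$, and by $a$ otherwise. Exactly $m$ colours $z_a$ remain, and Lemma 3 represents the fork requests by these and $Y$. ∎

Each request will be assigned its own edge at $v$, which is able to take any colour of that request. Given one system of representatives, these edges carry a digraph like Bonamy's. Lemma 6 says that any $s$ colours of $A(v)$ can be freed by shifting colours along disjoint directed paths in it.

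## 5. Realising the requests

### 5.1 An order on the vertices

For a nonempty vertex set $V'$, at most $|V'|d^k$ directed walks of length $k$ end in $V'$. By averaging, some $y\in V'$ starts at most $2d^k$ such walks, for both $k=\ell$ and $k=\ell+1$. Place $y$ last in $V'$ and recurse on $V'\setminus\{y\}$. This gives a linear order $\prec$ on all vertices such that:

**(O)** For each $y$ and $k\in\{\ell,\ell+1\}$, at most $2d^k$ directed walks of length $k$ go from $y$ to a vertex $x\preceq y$.

### 5.2 Switches

Fix a hard vertex $y$, called the *root*. Let $x_0$ be hard and let $a,b\in T(x_0)$ be distinct. An *$\{a,b\}$-chain from $x_0$* is a directed path $x_0x_1\dots x_k$ with $1\le k\le\ell$ such that:

1. $x_1,\dots,x_{k-1}$ are passing;
2. for each $i\ge1$, $x_i\in N(x_{i-1},a,b)$ and $x_{i-1}x_i\notin W$;
3. either $x_k$ is terminal, or $x_k$ is a *drain*, meaning that it is passing, $a,b\in Q_3(x_k)$ and $y\prec x_k$;
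4. $a,b\notin Q(x_i)$ for each $i\geq 1$, except when $x_i$ is the drain.

The chain *occupies* its edges and the pairs $(x_i,a),(x_i,b)$ for $i\ge1$.

A *switch* for a chain request $S$ of $y$ is an $S$-chain from $y$.

For a fork request $S$ of $y$, call an out-neighbour $x$ of $y$ *admissible* if
$$yx\notin W,\qquad S\subseteq L(yx),\qquad S\cap\big(Q(x)\cup X(x)\cup\{\varphi(x)\}\big)=\emptyset .$$
A *switch* for $S$ starts with an edge $yx$ to an admissible vertex $x$, its *centre*. If $S\cap T(x)=\{a_0,\dots,a_k\}$ with $k\ge1$, listed in some fixed order, the switch also contains an $\{a_0,a_i\}$-chain from $x$ for each $1\le i\le k$. These chains must avoid $y$ and be disjoint except at $x$. The switch occupies $yx$, the pairs $(x,c)$ for $c\in S$, and everything its chains occupy.

In both cases the switch has exactly one edge at $y$, its *root edge*. It has two properties.

**(S1)** For each $c\in S$, the switch has a proper $L$-edge-colouring in which the root edge has colour $c$, and in which every colour $c'$ appearing at a vertex $x\ne y$ has $(x,c')$ occupied by the switch.

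Indeed, colour every chain alternately. In a fork, start the $i$-th chain with $a_i$, unless $c=a_i$, in which case start it with $a_0$.

**(S2)** Let $x$ be a vertex of the switch that is neither its root nor a drain. The colours occupied at $x$ avoid $Q(x)\cup\{\varphi(x)\}$. The number of them in $U(x)$ is at most the degree of $x$ in the switch.

This is immediate for a passing vertex, for a terminal vertex, and for the centre.

**Lemma 7.** *One can choose a switch for every request of every hard vertex so that nothing is occupied by two switches, and:*

1. *at most $\zeta D$ edges at any vertex are occupied;*
2. *for each edge $e$ at a vertex $v$, at most $\zeta D$ colours $c\in L(e)$ have $(v,c)$ occupied;*
3. *for hard $v$ and $i\in U(v)$, at most $\zeta|\Omega_i|$ entries $(vx,c)\in\Omega_i$ have $vx$ occupied, or $(x,c)$ occupied, or (when $i$ is a dummy) $(v,c)$ occupied.*

*Proof.* **Trials.** A *trial walk* for $\{a,b\}$ from $x_0$ picks $x_i$ uniformly from $N(x_{i-1},a,b)$, for $i=1,2,\dots$. It stops at the first non-passing vertex, or after $\ell$ steps.

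If it reaches a passing $x_\ell$, consider the passing vertices $x\in N(x_{\ell-1},a,b)$ with $a,b\in Q_3(x)$ and $x_{\ell-1}x\notin W$. If there are at least $\gamma^4D$ of them, replace $x_\ell$ by a uniformly random one. Otherwise *abort*.

Each step goes to a given vertex with conditional probability at most $2/D$. The exception is step $\ell$, where the bound is $2\gamma^{-4}/D$.

The trial for a chain request of $y$ is a trial walk from $y$. The trial for a fork request picks a uniformly random admissible centre, and then runs independent trial walks for the at most $39$ required chains. The colours of a fork request are common and generic. So by (V), (Q1) and (Q2), there are at least $(0.6-O(\delta))d^+\ge D/4$ admissible centres.

**Success probability.** Let $\pi$ be the probability that a given trial walk stops at a non-passing vertex. Summing (X3) over the steps, it stops at a terminal vertex with probability at least $\delta^2\pi/2-2\ell D^{-1/3}$. So it ends at a passing or terminal vertex with probability at least $\delta^2/3$. All walks of a trial do so with probability at least $(\delta^2/3)^{39}\ge2\varepsilon^{200}$.

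There are four other ways in which a trial can fail to give a switch.

- An ordinary step uses an edge of $W$, or enters a vertex $x$ with $a$ or $b$ in $Q(x)$. By (Q1) and (Q2), this has probability $O(\gamma\ell)$.
- A walk aborts. By (Q4), this has probability $O(\gamma)$.
- A vertex is repeated. This has probability $O(\ell^2\gamma^{-4}/D)$.
- A walk ends after $\ell$ steps at a vertex $x\preceq y$. By (O), this has probability $O(\gamma^{-4}(2d/D)^\ell)=O(\gamma^{-4}(1-\varepsilon)^\ell)$.

All four are $o(\varepsilon^{200})$. So each trial gives a switch with probability at least $\varepsilon^{200}$.

**Congestion.** Run one trial for every request. The expected number of forks with a given root edge is $O(\gamma)$, and with a given centre $x$ it is $O(\gamma D)$. By (Q2), the expected number with centre $x$ whose request contains a given colour $c$ is $O(\gamma)$.

Let $E_i(x)$ be the expected number of trial walks with $x_i=x$. Let $E_i(x,c)$ count only those whose pair of colours contains $c$. Then
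$$E_0(x)=O(\gamma D),\qquad E_0(x,c)\le\mathbf 1[c\in Q(x)]+O(\gamma).$$
Hence $E_1(x,c)=O(\gamma)$, by (Q2) again.

Each step multiplies $\max_xE_i(x)$ and $\max_xE_i(x,c)$ by at most $2d/D=1-\varepsilon$. At step $\ell$ there is an extra factor $\gamma^{-4}$, which is outweighed by $(1-\varepsilon)^{\ell-1}$. Summing the geometric series, each edge and each pair $(x,c)$ is used by $O(\gamma/\varepsilon)$ trials in expectation.

Now condition each trial on success. The expected number of switches occupying a given edge or pair is then at most $O(\gamma\varepsilon^{-201})\le p:=\varepsilon^{500}$. Each switch occupies at most $K:=200\ell$ objects, and $pK=O(\varepsilon^{498})$.

**Selection.** Apply Lemma 5 to the occupied sets. For conclusions 1 and 2, use as tests the set of edges at $v$ and the sets $\{(v,c):c\in L(e)\}$. Each then contains at most $K(20pD+2\log^2D)\le\zeta D$ occupied objects.

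For conclusion 3, let $\omega(r)$ be the number of entries of $\Omega_i$ that would be counted if the object $r$ were occupied. Then $\sum_r\omega(r)\le3|\Omega_i|$. By (Ω1) and (Ω2), $\max\omega\le D^{-1/11}|\Omega_i|$. Use the tests $\{r:\omega(r)\ge k\}$ for $1\le k\le\max\omega$. Summing over $k$, the occupied objects have total $\omega$-weight at most
$$K\big(60p+2D^{-1/11}\log^2D\big)|\Omega_i|\le\zeta|\Omega_i| .$$
Each object lies in at most $D^{10}$ tests, as Lemma 5 requires. ∎

## 6. An exact fractional colouring of the remaining edges

Fix the switches. Let $G'$ consist of the edges that lie neither in $W$ nor in a switch. For each vertex put
$$\operatorname{Res}(v)=\{\varphi(v)\}\cup Q_1(v)\cup Q_2(v)\cup Q_3(v)\cup B(v)\cup\{c:(v,c)\text{ is occupied}\},$$
where $B(v)=\emptyset$ for easy $v$.

Let $v$ be hard. Let $\tau(v)$ be the number of chains whose drain is $v$. These occupy disjoint pairs of colours of $Q_3(v)\cap T(v)$, so $\tau(v)\le0.55\gamma D$. By (Q1) and (Q3), we can choose a set $A_0(v)\subseteq Q_2(v)\cap T(v)$ that contains no default colour of an edge at $v$ and has size
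$$|A_0(v)|=s-\tau(v)-\deg_W(v).\tag{1}$$

Let $z$ be the number of requests of $v$. Let $h$ be the number of edges at $v$ in switches for which $v$ is neither the root nor a drain. Then
$$\deg_{G'}(v)=D-t-z-h-\tau(v)-\deg_W(v).$$
By (S2), and since $|A(v)\cup B(v)|=z+s$, at most $t+z+s+h$ tokens lie in $\operatorname{Res}(v)$. So by (1) we can choose
$$I(v)\subseteq\big(U(v)\setminus\operatorname{Res}(v)\big)\cup A_0(v)\qquad\text{with}\qquad|I(v)|=\deg_{G'}(v).\tag{2}$$
For easy $v$, put $I(v)=\emptyset$.

Let $R(v)=\operatorname{Res}(v)\setminus I(v)$. An entry $(vx,c)$ is *available* if $vx\in G'$ and $c\notin R(v)\cup R(x)$. From (V), (Ω2), (Q1), (Q5) and Lemma 7 we obtain:

**(A1)** At most $2\zeta D$ edges at any vertex lie outside $G'$. Each edge of $G'$ has at most $3\zeta D$ unavailable entries.

**(A2)** For $i\in I(v)$, at least $(1-3\delta)|\Omega_i|$ entries of $\Omega_i$ are available.

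Given weights on entries, the *load* of a colour $c$ at $v$ is the total weight of the entries $(e,c)$ with $e$ incident to $v$.

**Lemma 8.** *There are weights $0\le w\le u$ on the available entries such that each edge of $G'$ has total weight $1$ and every load is at most $1$. Moreover, at each hard $v$, the weight of every entry on an edge at $v$ can be split up and charged to the tokens of $I(v)$ so that:*

1. *each token of $I(v)$ receives total charge exactly $1$;*
2. *an entry whose colour $c$ lies in $I(v)$ is charged wholly to $c$;*
3. *a token $i$ receives $O(D^{-1/11})$ from the entries of any one edge, and $O(D^{-1/11})$ from the entries of any one colour $c\ne i$.*

*Proof.* Let $\mathcal K$ be the set of weightings $0\le w\le u$ of the available entries in which every edge of $G'$ has total weight $1$. It is compact and convex. It is nonempty, since each edge of $G'$ has at least $D/2$ available non-designated entries.

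We define a continuous map $\mathcal K\to\mathcal K$. For each $v$, we compute new weights on its out-edges in $G'$ from the old weights on its in-edges. Together, these old and new weights will satisfy the conclusions at $v$. A fixed point, which exists by Brouwer's theorem, then proves the lemma.

Fix $v$, and let $o(c)$ be the load of $c$ from the in-edges of $v$. By (X2), $o(c)\le1-\varepsilon/2$. There is nothing to do at the new leaves.

**Easy original vertices.** Give each entry $(f,c)$ on an out-edge the provisional weight $(1-o(c))/d^+$, multiplied by $1+\delta^2$ if $c$ is not common. These weights are at most $2/D$. Every load is at most $1$, because $(1-\delta^2)(1+\delta^2)\le1$.

The numbers $o(c)$ sum to at most $D-d^+$, so $\sum_{c\in L(f)}(1-o(c))\ge d^+$. Also, $L(f)$ has at least $\delta^2D$ colours that are not common. Thus $f$ has provisional weight at least $1+\varepsilon\delta^4/2$. Deleting its unavailable entries loses at most $6\zeta<\varepsilon\delta^4/2$. Scale the remaining weights down to total $1$.

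**Hard vertices.** Write $I_T=I(v)\cap T(v)$ and $I_X=I(v)\cap X(v)$. By (2) and (A1), $|I_T|\ge(1-2\delta^2)D$.

Call an out-edge $f$ *typical* if $|T(v)\setminus L(f)|\le\delta D$. By Markov's inequality, at most $\delta d^+$ out-edges are atypical. So the set $F$ of typical out-edges in $G'$ has size at least $(1-2\delta)d^+$.

*Step 1.* For each $i\in I_X$, spread weight $1-o(i)$ evenly over the available entries of $\Omega_i$, and charge it to $i$. Here $o(i)=0$ if $i$ is a dummy. Together with the in-edges, this gives $i$ charge $1$.

By (A2), an entry receives at most $\lambda/(1-3\delta)\le u$. By (X1), an edge receives at most $4\delta^2$. By (Ω2), a light colour gains load at most $2D^{-1/11}$.

*Step 2.* Complete each atypical out-edge in $G'$ to weight $1$. Spread its missing weight evenly over its available non-designated entries with colours outside $X(v)$. There are at least $D/2$ of these, so each gets at most $2/D$. Each load grows by at most $2\delta$.

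Every colour outside $I_X$ now has load at most $1-\varepsilon/4$. For $c\in I_T$, write its current load as $1-r_c$, so that $\varepsilon/4\le r_c\le1$. Put $r=\sum_{c\in I_T}r_c$.

Let $a_f\in[1-4\delta^2,1]$ be the weight still missing on $f\in F$. Let $\sigma$ be the total weight that the in-edges and Step 2 place on colours outside $I(v)$. Counting all weight at $v$ and using (2),
$$|I_X|+|I_T|=\deg_{G'}(v)=|I_X|+(|I_T|-r)+\sigma+\sum_{f\in F}a_f .$$
Therefore
$$r=\sigma+\sum_{f\in F}a_f\ge(1-3\delta)d^+\ge\frac D{2-\varepsilon}.\tag{3}$$

*Step 3.* Charge each weight counted in $\sigma$ to the tokens $c\in I_T$, in the proportions $r_c/r\le2/D$.

*Step 4.* Consider the $F\times I_T$ matrix $P(f,c)=a_fr_c/r$. Its row sums are $a_f$. By (3), its column sums are $r_c-\sigma r_c/r$, which are exactly the charges still missing. Its values lie in $[\varepsilon/(5D),\,(2-\varepsilon)/D]$.

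Call a cell *forbidden* if it is not an available entry. By typicality, commonness, (A1) and (A2), each row and each column has at most $4\delta D$ forbidden cells. So for each forbidden cell $(f,c)$ there are at least $|F||I_T|-12\delta D^2\ge D^2/4$ pairs $(f',c')$ such that none of $(f,c')$, $(f',c)$, $(f',c')$ is forbidden.

Divide $P(f,c)$ equally among these pairs. For each pair, subtract its share from $(f,c)$ and $(f',c')$, and add it to $(f,c')$ and $(f',c)$. This preserves all row and column sums and empties the forbidden cells.

Each share is at most $8/D^3$, and a non-forbidden cell takes part in at most $12\delta D^2$ operations. Its value therefore changes by at most $96\delta/D=o(\varepsilon/D)$, and stays in $[0,2/D]$. Use the resulting values as weights, each charged to its own colour.

All edges now have weight $1$, all loads at $v$ are at most $1$, and conclusions 1 and 2 hold. Conclusion 3 follows from $w\le u\le3D^{-9/10}$, from (Ω1) and (Ω2) in Step 1, and from $r_c/r\le2/D$ in Step 3. All the formulas are continuous in the old weights. ∎

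## 7. Completing the colouring

### 7.1 Rounding

We define two weighted hypergraphs. Their vertices are edges of $G$ and symbols $[v,i]$, where $i$ is a colour or a dummy. Let
$$\mathcal A=E(G')\cup\{[v,i]:i\in I(v)\}.$$

**The hypergraph $H_1$.** Take an available entry $(e,c)$, where $e$ has ends $v,x$. Choose tokens $i\in I(v)$ and $i'\in I(x)$, omitting the choice at an easy end. Form the hyperedge
$$\{e,[v,c],[x,c]\}\cup\{[v,i],[x,i']\}.$$
Its weight is $w(e,c)$ times the fractions of this entry charged to the chosen tokens.

By Lemma 8, each vertex of $\mathcal A$ has degree exactly $1$, and every other vertex has degree at most $1$. Pairs of the form $\{e,[v,i]\}$ or $\{[v,c],[v,i]\}$ have codegree $O(D^{-1/11})$. A hyperedge containing symbols at two different vertices $v,x$ also contains the edge $vx$. So all codegrees are $O(D^{-1/11})$.

**The hypergraph $H_2$.** Each vertex of $\mathcal A$ gets a family of hyperedges, which share total weight $\gamma^7$ equally.

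- For $e=vx\in G'$, take the sets $\{e,[v,c],[x,c]\}$ with $c\in L(e)\cap Q_1(v)\cap Q_1(x)$. By (Q1), each has weight at most $2\gamma^5/D$.
- For $i\in I(v)$, take the sets $\{[v,i],vx,[v,c],[x,c]\}$ for the entries $(vx,c)$ in (Q6). Here $c=i$ unless $i$ is a dummy. Each has weight at most $\gamma/|\Omega_i|$.

Since $Q_1(v)\subseteq R(v)$ and $W\cap E(G')=\emptyset$, each hyperedge of $H_2$ has exactly one vertex in $\mathcal A$ and no other vertex in $H_1$.

Hyperedges of the second kind put total weight at most $\gamma u(f,c)$ on an entry $(f,c)$. So by (X1), an edge of $W$ has degree at most $3\gamma$. A symbol $[x,c]$ with $c\in Q_1(x)$ has degree at most
$$2\gamma^5+\gamma+\gamma D^{-1/11}\le1 .$$
The three terms come from the edges of $G'$, from tokens of in-neighbours of $x$ (by (X2)), and from dummies of $x$ (by (Ω2)). By (Ω1), (Ω2) and the bound on $u$, all codegrees are again $O(D^{-1/11})$.

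Each vertex of $\mathcal A$ lies in at most $D^5$ hyperedges, and $\gamma^7\ge D^{-\alpha}$. So Lemma 4 gives a matching covering $\mathcal A$.

Each hyperedge of the matching comes from an entry $(e,c)$; colour $e$ with $c$. This properly colours all of $G'$ and part of $W$. At a vertex $v$ it uses only colours outside $R(v)$ or in $Q_1(v)$.

Give the remaining edges of $W$ their default colours. At each end $v$, these lie in $Q_2(v)\setminus A_0(v)\subseteq R(v)$. We now have a proper $L$-edge-colouring of $G'\cup W$. At every vertex $v$, it avoids $\varphi(v)$, the set $B(v)$, and all colours occupied at $v$.

**Claim.** *At a hard vertex $v$, this colouring uses at most $s-\tau(v)$ colours of $A(v)$.*

*Proof.* A hyperedge covers at most one symbol $[v,i]$ with $i\in I(v)$, and if it does, it colours an edge at $v$. By (2), exactly $\deg_{G'}(v)$ edges at $v$ are coloured by such hyperedges.

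The colour of such an edge lies outside $R(v)$, or is light at $v$ and hence outside $T(v)$. So if it lies in $A(v)$, then it lies in $A_0(v)$. Exactly $\deg_W(v)$ other edges of $G'\cup W$ meet $v$. Hence at most $|A_0(v)|+\deg_W(v)$ colours of $A(v)$ are used, and this equals $s-\tau(v)$ by (1). ∎

### 7.2 Shifting the colours

It remains to colour the switches. Process the hard vertices in increasing order under $\prec$. When we reach $v$, we colour all switches rooted at $v$.

By (S1) and (S2), a switch with another root can use a colour of $A(v)\cup B(v)$ at $v$ only if $v$ is one of its drains. In that case its root precedes $v$, so it has already been coloured. It has one edge at $v$, and the colour of that edge lies in $A(v)$. There are $\tau(v)$ such edges.

Together with the Claim, this shows that the edges at $v$ other than its own root edges use no colour of $B(v)$. They use a set $F\subseteq A(v)$ of at most $s$ colours of $A(v)$, and $F$ is already determined.

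By Lemma 6, choose distinct representatives for the requests of $v$ that avoid $F$. By (S1), colour each switch so that its root edge receives its representative. There is no conflict at $v$.

At any other vertex $x$, a switch uses only colours that it alone occupies at $x$. These differ from $\varphi(x)$ and from the colours of $G'\cup W$ at $x$. They also differ from the colours of the root edges of $x$, by the preceding argument applied to $x$.

We obtain a proper $L$-edge-colouring in which no edge at any vertex $v$ has colour $\varphi(v)$. For $t=0$ this is the required edge colouring. For $t=1$ it forms a total colouring together with $\varphi$. Deleting the added leaves proves Theorem 2, and hence Theorem 1. ∎
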